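\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\IPSH}{\mathrm{IPSH}}
\newcommand{\WPSH}{\mathrm{WPSH}}
\newcommand{\Pic}{\mathrm{Pic}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ol}{\overline}

\begin{document}
\title{On the Forn\ae ss--Narasimhan theorem for $q$-psh functions}
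\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Forn\ae ss--Narasimhan theorem holds for upper semicontinuous $q$-plurisubharmonic functions on singular complex spaces, a question previously settled for continuous functions. In dimension $n$, testing on maps from $(q+1)$-dimensional manifolds is always sufficient exactly when $q=0$ or $q\ge n$. Testing on maps from $(q+1)$-dimensional complex spaces is always sufficient exactly when $q=0$ or $q\ge n-1$. The main tool is a criterion for local extendability in terms of a maximum principle. It also shows that $q$-plurisubharmonicity descends along finite surjective maps, and determines the pairs $(n,q)$ for which it is preserved by upper envelopes on normal spaces.
\end{abstract}
\maketitle

\section{Introduction}

On a singular complex space, a plurisubharmonic (psh) function can be defined in two ways. One can ask that it extend locally to a psh function of the ambient space, or that it be subharmonic along every holomorphic disc. By a theorem of Forn\ae ss and Narasimhan \cite[Theorem 5.3.1]{FN80}, these conditions agree for all upper semicontinuous (usc) functions.

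The same alternative arises for the $q$-psh functions of Hunt and Murray \cite{HM78}, which are the nonsmooth functions attached to Andreotti--Grauert convexity. A $C^2$ function on an open subset of $\C^N$ is $q$-psh when its Levi form has at most $q$ negative eigenvalues. A usc function is $q$-psh when it is \emph{subpluriharmonic} on each affine $(q+1)$-plane, that is, when it satisfies the maximum principle there against pluriharmonic functions. For a usc function $u$ on a reduced complex space $X$, we say that
\begin{itemize}
\item $u$ is \emph{$q$-psh} ($u\in\PSH_q(X)$) if, in local embeddings, it is locally the restriction of an ambient $q$-psh function;
\item $u$ is \emph{intrinsically $q$-psh} ($u\in \IPSH_q(X)$) if $u\circ f$ is subpluriharmonic for every holomorphic map $f\colon Z\to X$ from a complex space of pure dimension $q+1$;
\item $u$ is \emph{weakly $q$-psh} ($u\in\WPSH_q(X)$) if this holds whenever $Z$ is a manifold of dimension $q+1$.
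\end{itemize}
We have $\PSH_q(X)\subset\IPSH_q(X)\subset\WPSH_q(X)$, the first inclusion being S\l odkowski's maximum principle on analytic sets \cite{Slo86}. The three classes are known to agree (a) when $q=0$ \cite{FN80}; (b) when $X$ is smooth \cite{Fuj92}; (c) among continuous functions, by a theorem of Popa-Fischer \cite{Pop02}. The case of usc functions, which is the setting of \cite{FN80}, has to our knowledge remained open for $q\geq 1$. We settle it for all $n$ and $q$.

\begin{theoremA}[Theorem \ref{thm:main}]
Let $n\ge1$ and $q\ge0$.
\begin{enumerate}
\item $\IPSH_q(X)=\PSH_q(X)$ for every reduced complex space $X$ of dimension $n$ if and only if $q=0$ or $q\ge n-1$.
\item $\WPSH_q(X)=\PSH_q(X)$ for every reduced complex space $X$ of dimension $n$ if and only if $q=0$ or $q\ge n$.
\end{enumerate}
\end{theoremA}

The difference between the two ranges comes from the fact that a singular point may receive no finite map from a smooth surface germ. The failure in (1) persists when all singular sources are allowed, and a single point of discontinuity makes it as large as Theorem A permits.

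\begin{theoremB}[Theorem \ref{thm:example}]
For every $n\ge3$, there are a normal affine cone $X$ of dimension $n$, smooth outside its vertex, and a usc function $u\colon X\to[0,1]$, real analytic outside the vertex, such that $u$ is intrinsically $1$-psh but is not $(n-2)$-psh on any neighborhood of the vertex.
\end{theoremB}

Both directions of Theorem A rely on the following criterion. Fix a stratification of $X$ by manifolds $S_m$ of dimension $m$ (Definition \ref{def:strat}). For a bounded usc function $w$ on an open part of $S_m$, let $w^\star$ be its least usc extension to the closure $\ol{S_m}$.

\begin{theoremC}[Theorem \ref{thm:criterion}]
A usc function $u$ on $X$ is $q$-psh if and only if, for every $m>q$, every open set $V\subset X$ and every bounded $(m-q-1)$-psh function $w$ on $S_m\cap V$, the function $u+w^\star$ has no strict local maximum on $\ol{S_m}\cap V$.
\end{theoremC}

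Let us indicate how Theorem C gives the other statements. For $q\ge n$ its condition is empty. For $q=n-1$ the test functions $w$ are psh, so they extend across the singularities of the normalization, and the classical Forn\ae ss--Narasimhan theorem applies to them. For smaller $q$ the test functions are more flexible. In Theorem B, the function $w=1-u$ is also $1$-psh outside the vertex, and $u+w^\star$ equals $2$ at the vertex and $1$ elsewhere.

Theorem C also shows that continuity at the singular points is enough in Popa-Fischer's theorem (Corollary \ref{cor:continuous}), and it has the following consequences. We say that $\PSH_q(X)$ has the \emph{envelope property} if it contains the usc regularization of the supremum of each of its nonempty, locally uniformly bounded above families.

\begin{theoremD}[Theorems \ref{thm:finite} and \ref{thm:envelope}]
\leavevmode
\begin{enumerate}
\item Let $\pi\colon X'\to X$ be a finite surjective holomorphic map. A usc function $u$ on $X$ is $q$-psh if and only if $u\circ\pi$ is $q$-psh. In particular, $\WPSH_q(X)=\PSH_q(X)$ for all $q$ if $X$ has quotient singularities or smooth normalization.
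\item $\PSH_q(X)$ has the envelope property for every normal space $X$ of dimension $n$ if and only if $q=0$ or $q\ge n-1$.
\end{enumerate}
\end{theoremD}

We now describe the proofs and their antecedents. The argument of \cite{FN80} takes sums over the fibers of a finite projection. This is not available for $q\ge 1$, since a sum of $q$-psh functions need not be $q$-psh. We instead form the Perron envelope $E$ of the continuous ambient $q$-psh functions lying below an obstacle on $X$. If $u>E$ somewhere, we show that a truncation of $-E$ is a forbidden test function on a suitable stratum. The duality between $q$-psh and $(m-q-1)$-psh functions on manifolds goes back to S\l odkowski \cite{Slo84} (see also \cite{HL09}), and the way we raise the envelope is the usual one in Perron's method \cite{Ish87}. Gluing by means of small logarithmic poles is also a standard device; see \cite{Dem90,CGZ13}.

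The space in Theorem B is a cone over a compactified flat line bundle, a type of manifold considered by Grauert \cite{Gra63}. Singular spaces in which a hypersurface behaves well on all surfaces were constructed for the hypersection problem by Col\c toiu--Diederich \cite{CD97} and by Brenner \cite{Bre02}. Our Lemma \ref{lem:cone} is a variant of Brenner's computation of superheights in cones.

Section \ref{sec:prelim} collects the facts we use about $q$-psh functions. Section \ref{sec:criterion} proves Theorem C, and Section \ref{sec:extension} derives the positive results from it. The examples are constructed in Section \ref{sec:examples}. The proofs of Theorems A and D are completed in Section \ref{sec:final}.

\subsection*{Notations and Conventions}
\begin{itemize}
\item Complex spaces are reduced and finite dimensional.
\item Usc functions take values in $[-\infty,\infty)$. The constant $-\infty$ is $q$-psh. Our indexing is such that $0$-psh means psh.
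\item A function $v$ has a \emph{strict local maximum} at $y$ if $v(y)>-\infty$ and $v(x)<v(y)$ for all $x\ne y$ near $y$.
\item Upper and lower limits as $x\to y$ within a set allow $x=y$ if $y$ lies in that set. The maximum over the empty set is $-\infty$.
\item $B(x,r)$ is an open Euclidean ball, and $B_r=B(0,r)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Subpluriharmonic functions}

\begin{definition}
A usc function $v$ on a complex space $Z$ is \emph{subpluriharmonic} if there are no point $z\in Z$ and holomorphic germ $h$ at $z$ such that $v+\Re h$ has a strict local maximum at $z$.
\end{definition}

The next lemma shows that this agrees with the usual definition on open subsets of $\C^N$.

\begin{lemma}\label{lem:max}
Let $B\subset\C^N$ be a ball, and let $Z_1\subset Z$ be closed analytic subsets of a neighborhood of $\ol B$. Let $v$ be usc on $Z\cap\ol B$ and subpluriharmonic on $(Z\setminus Z_1)\cap B$. Let $\psi$ be psh near $\ol B$. Then
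\[
v+\psi\le\max_{Z\cap\partial B}(v+\psi)\qquad\text{on }(Z\setminus Z_1)\cap B .
\]
\end{lemma}

\begin{proof}
The maxima of a decreasing sequence of usc functions on a compact set converge to the maximum of the limit. So we may assume that $\psi$ is smooth. Let $g_1,\dots,g_k$ be holomorphic near $\ol B$ with common zero set $Z_1$, and put $\lambda=\log\sum|g_i|^2$.

Suppose that the inequality fails, and set $\rho=\psi+\epsilon(\lambda+|x|^2)$. For small $\epsilon>0$, the maximum of $v+\rho$ on $Z\cap\ol B$ is finite and is attained at a point $z\in(Z\setminus Z_1)\cap B$. Near $z$, the function $\rho$ is smooth and strictly psh. Taylor's formula gives a holomorphic polynomial $h$ and $c>0$ with $\rho\ge\Re h+c|x-z|^2$ near $z$ and $\rho(z)=\Re h(z)$. Then $v+\Re h$ has a strict local maximum at $z$, a contradiction.
\end{proof}

\subsection{$q$-psh functions}
We use the following facts on open subsets of $\C^m$. For $q\ge m$, every usc function is $q$-psh by convention. Statements and further references can be found in \cite[Section 2]{PZ18} and \cite[Section 2]{PS22}.
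\begin{enumerate}
\item[(P1)] Being $q$-psh is a local property, preserved by finite maxima and decreasing limits. A $q$-psh function is $(q+1)$-psh. The $(m-1)$-psh functions are the subpluriharmonic ones.
\item[(P2)] A usc function $v$ is $q$-psh if and only if, whenever $\psi$ is $C^2$ and $v-\psi$ has a finite local maximum at $x$, the Levi form of $\psi$ at $x$ has at most $q$ negative eigenvalues \cite[Theorem 2.10]{PZ18}. A $C^2$ function is $q$-psh if and only if its own Levi form has this property everywhere.
\item[(P3)] The sum of a $q$-psh function and an $r$-psh function is $(q+r)$-psh \cite{Slo84}.
\item[(P4)] The pullback of a $q$-psh function by a holomorphic map is $q$-psh \cite{Fuj92}.
\item[(P5)] Near a compact subset of its domain, a $q$-psh function is a decreasing limit of continuous $q$-psh functions \cite{Slo84}.
\end{enumerate}
By (P4), the class $\PSH_q(X)$ does not depend on the local embeddings and is preserved by holomorphic pullbacks. A weakly $q$-psh function is $q$-psh on every locally closed submanifold of $X$. Restricting a strict local maximum to a surface germ shows that $\IPSH_1\subset\IPSH_q$ and $\WPSH_1\subset\WPSH_q$ for $q\ge1$.

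For $q=0$ we need the following classical results.

\begin{thm}[{\cite[Theorem 5.3.1]{FN80}, \cite[Th\'eor\`eme 1.7]{Dem85}}]\label{thm:classical}
For every complex space $X$, we have $\WPSH_0(X)=\PSH_0(X)$. Suppose that $X$ is normal, $Y\subset X$ is a nowhere dense closed analytic subset, and $w$ is psh on $X\setminus Y$ and locally bounded above near $Y$. Then $w$ has a unique psh extension to $X$, given by $y\mapsto\limsup_{X\setminus Y\ni x\to y}w(x)$.
\end{thm}

\subsection{Stratifications}

\begin{definition}\label{def:strat}
A \emph{stratification} of $X$ is a chain of closed analytic subsets
\[
X=X_n\supset X_{n-1}\supset\dots\supset X_0\supset X_{-1}=\varnothing
\]
such that each $S_m=X_m\setminus X_{m-1}$ is empty or a manifold of pure dimension $m$.

A \emph{$q$-test function} is a bounded $(m-q-1)$-psh function $w$ on $S_m\cap V$, where $m>q$ and $V\subset X$ is open. For such a function, we put
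\[
w^\star(y)=\limsup_{S_m\ni x\to y}w(x),\qquad y\in\ol{S_m}\cap V .
\]
\end{definition}

Stratifications always exist, by taking successive singular loci. The set $\ol{S_m}$ is the union of the $m$-dimensional components of $X_m$. The function $w^\star$ is usc and agrees with $w$ on $S_m\cap V$.

\section{A criterion for local extension}\label{sec:criterion}

In this section, $X$ is a complex space with a fixed stratification.

\begin{thm}\label{thm:criterion}
A usc function $u$ on $X$ is $q$-psh if and only if it satisfies
\begin{equation}\tag{$*$}\label{star}
\text{$u+w^\star$ has no strict local maximum, for any $q$-test function $w$.}
\end{equation}
\end{thm}

Both properties are local, so we may assume that $X$ is a closed analytic subset of an open set of $\C^N$.

\subsection{Necessity}

\begin{lemma}\label{lem:sphere}
Let $w$ be a $q$-test function on $S_m\cap V$, let $y\in\ol{S_m}\cap V$, and let $B$ be a small ball centered at $y$. Let $v$ be usc on $\ol{S_m}\cap\ol B$, $q$-psh on $S_m\cap B$, and continuous at $y$. Then
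\[
v(y)+w^\star(y)\le\max_{\ol{S_m}\cap\partial B}(v+w^\star).
\]
\end{lemma}

\begin{proof}
By (P3), $v+w$ is $(m-1)$-psh, hence subpluriharmonic, on $S_m\cap B$. Apply Lemma \ref{lem:max} with $Z=\ol{S_m}$ and $Z_1=\ol{S_m}\cap X_{m-1}$. It bounds $v+w$ on $S_m\cap B$ by the right-hand side. Now let $x\to y$ in $S_m$ with $w(x)\to w^\star(y)$.
\end{proof}

\begin{prop}\label{prop:necessary}
Every $q$-psh function on $X$ satisfies \eqref{star}.
\end{prop}

\begin{proof}
Suppose that $u+w^\star$ has a strict local maximum at $y$. Choose a small ball $B$ centered at $y$ such that $u$ extends to a $q$-psh function near $\ol B$, and $u+w^\star<u(y)+w^\star(y)$ on $\ol{S_m}\cap\partial B$. By (P5) and compactness, there is a continuous $q$-psh function $U$ near $\ol B$, with $U\ge u$ on $X$, such that
\[
\max_{\ol{S_m}\cap\partial B}(U+w^\star)<u(y)+w^\star(y)\le U(y)+w^\star(y).
\]
This contradicts Lemma \ref{lem:sphere}.
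\end{proof}

Taking $m=q+1$ and $w=\Re h$ on a space of pure dimension $q+1$, we recover the inclusion $\PSH_q\subset\IPSH_q$.

\subsection{Approximation from above}
After a translation and a dilation, assume that $X$ is a closed analytic subset of a neighborhood of $\ol{B_3}$. Put $K=X\cap\ol{B_1}$ and $L=X\cap\ol{B_3}$.

\begin{prop}\label{prop:approx}
Let $u$ be a usc function on $X$ satisfying \eqref{star}. Let $f\colon K\to\R$ be continuous with $f>u$. Then there is a continuous $q$-psh function $\Phi$ on a neighborhood of $K$ in $\C^N$ such that $u<\Phi<f$ on $K$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We define an envelope. Choose $\kappa>0$ with $f-\kappa>u$ on $K$. For $A$ large, the psh function $b=A(|x|^2-4)$ satisfies $b<f-\kappa$ on $K$ and $b>u$ on $X\cap\partial B_3$. Patching a continuous extension of $f-\kappa$ with a large constant, we obtain a continuous function $g$ on $L$ such that
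\[
g>\max\{u,b\}\ \text{ on }L,\qquad g=f-\kappa\ \text{ on }K.
\]
Let $\CF$ be the family of continuous $q$-psh functions $\Phi$, each defined on some neighborhood of $L$ in $\C^N$, with $\Phi<g$ on $L$. This family contains $b$ and is closed under finite maxima. Thus
\[
E=\sup_{\Phi\in\CF}\Phi|_L
\]
is lower semicontinuous, and $b\le E\le g$.

It suffices to show that $u\le E$ on $L$. Indeed, each point of $K$ then has a neighborhood in $K$ on which some member of $\CF$ exceeds $u-\kappa$. The maximum of finitely many such members, plus $\kappa$, is the required function.

\smallskip
\textbf{Step 2.} The envelope has the following comparison property.
\begin{quote}
(C) Let $B$ be a ball with $\ol B\subset B_3$, and let $\varphi$ be continuous and $q$-psh near $\ol B$. If $\varphi<g$ on $X\cap\ol B$ and $\varphi<E$ on $X\cap\partial B$, then $\varphi\le E$ on $X\cap B$.
\end{quote}
To see this, use compactness to find $\Phi\in\CF$ with $\Phi>\varphi$ on $X\cap\partial B$. Shrink the domain $W$ of $\Phi$, keeping it a neighborhood of $L$, so that $\Phi>\varphi$ on $W\cap\partial B$. The function equal to $\max\{\Phi,\varphi\}$ on $W\cap B$ and to $\Phi$ on $W\setminus B$ then belongs to $\CF$. This proves (C).

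\smallskip
\textbf{Step 3.} Suppose that $\max_L(u-E)>0$. We select a point and a stratum. For small $\eta>0$, the usc function $u-E+\eta|x|^2$ attains its maximum on $L$ at a point $y$ with $u(y)>E(y)$. Since $E\ge b>u$ on $X\cap\partial B_3$, we have $y\in B_3$. The function $\ell=\eta|x|^2-\eta|x-y|^2$ is real affine, and
\begin{equation}\label{eq:strict}
u-E+\ell\le (u-E+\ell)(y)-\eta|x-y|^2\qquad\text{on }L.
\end{equation}

Put $e=E(y)$, so that $e<u(y)<g(y)$. Let $m$ be the largest integer such that
\begin{equation}\label{eq:liminf}
y\in\ol{S_m}\qquad\text{and}\qquad\liminf_{S_m\ni x\to y}E(x)=e .
\end{equation}
Such an integer exists, since the stratum containing $y$ has this property. By the maximality of $m$, there are $\delta>0$ and a ball $B'$ centered at $y$, with $\ol{B'}\subset B_3$, such that
\begin{equation}\label{eq:gap}
g>e+2\delta\ \text{ on }X\cap B',\qquad E>e+2\delta\ \text{ on }(X\setminus X_m)\cap B'.
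\end{equation}

\smallskip
\textbf{Step 4.} We show that $m>q$. Otherwise $\dim X_m\le q$, and there is a linear map $p\colon\C^N\to\C^q$ such that $y$ is isolated in $X_m\cap p^{-1}(p(y))$. Choose a ball $B$ centered at $y$, with $\ol B\subset B'$, such that $p(x-y)\neq0$ on $X_m\cap\partial B$. For $\Lambda>0$, the function
\[
\varphi(x)=e+\delta-\Lambda|p(x-y)|^2
\]
is $q$-psh, as its Levi form has rank at most $q$. By \eqref{eq:gap}, we have $\varphi<g$ on $X\cap\ol B$ and $\varphi<E$ on $(X\setminus X_m)\cap\partial B$. For $\Lambda$ large, we also have $\varphi<E$ on $X_m\cap\partial B$. Then (C) gives $e+\delta\le E(y)=e$, which is absurd.

\smallskip
\textbf{Step 5.} We show that the bounded usc function
\[
w=\max\{-E,\,-e-\delta\}
\]
is $(m-q-1)$-psh on $S_m\cap B'$. If not, (P2) gives a point $x\in S_m\cap B'$ and a $C^2$ function $\psi$ on $S_m$ near $x$, with $\psi\ge w$ and $\psi(x)=w(x)$, whose Levi form at $x$ has at least $m-q\ge 1$ negative eigenvalues. In particular, $x$ is not a local minimum of $\psi$, so $w(x)>-e-\delta$. Hence
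\[
-\psi(x)=E(x)<e+\delta,\qquad -\psi\le E\ \text{ on $S_m$ near }x .
\]
Choose holomorphic coordinates $(s,t)\in\C^m\times\C^{N-m}$ centered at $x$ in which $X_m=S_m=\{t=0\}$, and put
\[
\varphi(s,t)=-\psi(s)-\epsilon|s|^2+|t|^2 .
\]
For small $\epsilon>0$, the Levi form of $\varphi$ at $x$ has at least $(m-q)+(N-m)=N-q$ positive eigenvalues. So there is a small ball $B$ centered at $x$, with $\ol B\subset B'$, such that $\varphi$ is $q$-psh near $\ol B$ and $\varphi<e+\delta$ on $\ol B$.

On $X_m\cap\partial B$ we have $\varphi=-\psi-\epsilon|s|^2<E$. On the rest of $X\cap\partial B$ we have $\varphi<E$ by \eqref{eq:gap}. As $E$ is lower semicontinuous, there is $c\in(0,\delta)$ with $\varphi+c<E$ on $X\cap\partial B$. Also $\varphi+c<g$ on $X\cap\ol B$. Now (C) gives $E(x)+c=\varphi(x)+c\le E(x)$, a contradiction.

\smallskip
\textbf{Step 6.} By Steps 4 and 5, $w+\ell$ is a $q$-test function on $S_m\cap B'$. We have $w^\star\le\max\{-E,-e-\delta\}$, and $w^\star(y)=-e$ by \eqref{eq:liminf}. For $x\ne y$ close to $y$, both
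\[
u(x)-E(x)+\ell(x)\qquad\text{and}\qquad u(x)-e-\delta+\ell(x)
\]
are smaller than $u(y)-e+\ell(y)$. For the first this is \eqref{eq:strict}, and for the second it follows from the upper semicontinuity of $u$. Thus $u+(w+\ell)^\star$ has a strict local maximum at $y$. This contradicts \eqref{star}, and therefore $u\le E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
In view of Proposition \ref{prop:necessary}, it remains to extend a function $u$ satisfying \eqref{star} from $X\cap B_1$ to $B_1$.

Choose continuous functions $f_j>u$ on $K$ decreasing to $u$, and a constant $\Phi_0>\max_Ku$. By Proposition \ref{prop:approx}, we can choose inductively continuous $q$-psh functions $\Phi_j$, each defined near $K$, with
\[
u<\Phi_j<\min\{f_j,\Phi_{j-1}\}\qquad\text{on }K .
\]
Let $\lambda=\log\sum|g_i|^2$, where the $g_i$ are finitely many holomorphic functions defining $X$ near $\ol{B_1}$, scaled so that $\lambda\le0$ on $\ol{B_1}$.

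We construct a decreasing sequence of continuous functions $U_j$ on $\ol{B_1}$ that are $q$-psh on $B_1$ and equal to $\Phi_j$ on $K$. Start with $U_0=\Phi_0$. Given $U_j$, choose a relatively open neighborhood $W$ of $K$ in $\ol{B_1}$ such that $\Phi_{j+1}$ is defined and smaller than $U_j$ on $\ol W$. The function $\lambda$ is bounded on the relative boundary of $W$. Hence $U_j+\epsilon\lambda>\Phi_{j+1}$ there for some $\epsilon>0$. Set
\[
U_{j+1}=\max\{U_j+\epsilon\lambda,\Phi_{j+1}\}\ \text{ on }W,\qquad U_{j+1}=U_j+\epsilon\lambda\ \text{ on }\ol{B_1}\setminus W .
\]
This function is continuous, at most $U_j$, and equal to $\Phi_{j+1}$ near $K$. It is $q$-psh on $B_1$ by (P1) and (P3). The limit of the $U_j$ is $q$-psh on $B_1$ and restricts to $u$ on $X\cap B_1$. \qed

\section{Extension theorems}\label{sec:extension}

\subsection{The top degrees}

\begin{thm}\label{thm:top}
Let $X$ be a complex space of dimension $n\geq 1$. Every usc function on $X$ is $n$-psh, and $\IPSH_{n-1}(X)=\PSH_{n-1}(X)$.
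\end{thm}

\begin{proof}
There are no $n$-test functions, so the first assertion follows from Theorem \ref{thm:criterion}.

Let $u\in\IPSH_{n-1}(X)$. An $(n-1)$-test function is a bounded psh function $w$ on some $S_n\cap V$. Suppose that $u+w^\star$ has a strict local maximum at $y$. Let $\nu\colon Z\to\ol{S_n}\cap V$ be the normalization. By Theorem \ref{thm:classical}, $w\circ\nu$ extends to a psh function $\widetilde w$ on $Z$, and $\widetilde w\le w^\star\circ\nu$.

Take $x_i\to y$ in $S_n$ with $w(x_i)\to w^\star(y)$. After passing to a subsequence, lifts of the $x_i$ converge to a point $z\in\nu^{-1}(y)$, and $\widetilde w(z)=w^\star(y)$. Since $z$ is isolated in its fiber, $u\circ\nu+\widetilde w$ has a strict local maximum at $z$. But $u\circ\nu$ is subpluriharmonic by hypothesis, and $\widetilde w$ is the restriction of an ambient psh function near $z$. This contradicts Lemma \ref{lem:max}, applied with $Z_1=\varnothing$. Hence $u$ satisfies \eqref{star}, and is $(n-1)$-psh.
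\end{proof}

\subsection{Finite maps}

\begin{thm}\label{thm:finite}
Let $\pi\colon X'\to X$ be a finite surjective holomorphic map, and let $u$ be usc on $X$. Then $u$ is $q$-psh if and only if $u\circ\pi$ is $q$-psh. In particular, if $X$ is locally the image of a complex manifold under a finite surjective map, then $\WPSH_q(X)=\PSH_q(X)$ for every $q$.
\end{thm}

\begin{proof}
Pullbacks of $q$-psh functions are $q$-psh. For the converse, we choose a stratification adapted to $\pi$, starting from $X_n=X$. Suppose that $X_m$ has been defined and has dimension at most $m$. Give $X_m'=\pi^{-1}(X_m)$ its reduced structure. Outside a closed analytic subset $T\subset X'_m$ of dimension less than $m$, the map $X'_m\to X_m$ is a local biholomorphism between $m$-dimensional manifolds. Put $X_{m-1}=\pi(T)$. The sets $X_m$ and $X_m'$ then stratify $X$ and $X'$, and each map $\pi\colon S_m'\to S_m$ is a surjective local biholomorphism.

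Let $w$ be a $q$-test function on $S_m\cap V$, and suppose that $u+w^\star$ has a strict local maximum at $y$. Then $w'=w\circ\pi$ is a $q$-test function on $S'_m\cap\pi^{-1}(V)$, and $(w')^\star\le w^\star\circ\pi$. Lifting a sequence as in the previous proof, we find $y'\in\ol{S_m'}\cap\pi^{-1}(y)$ with $(w')^\star(y')=w^\star(y)$. Therefore $u\circ\pi+(w')^\star$ has a strict local maximum at $y'$. By Theorem \ref{thm:criterion}, this proves that $u$ is $q$-psh whenever $u\circ\pi$ is.

For the last assertion, note that the pullback of a weakly $q$-psh function to a manifold is $q$-psh.
\end{proof}

\subsection{Continuity and decreasing limits}
The first part of the next statement contains the theorem of \cite{Pop02}.

\begin{cor}\label{cor:continuous}
Let $X$ be a complex space.
\begin{enumerate}
\item A weakly $q$-psh function that is continuous at every singular point of $X$ is $q$-psh.
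\item A usc function is $q$-psh if and only if it is locally a decreasing limit of continuous weakly $q$-psh functions.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We check \eqref{star} at a point $y$. If $y$ is a regular point, the function is $q$-psh near $y$, and Proposition \ref{prop:necessary} applies. If $y$ is singular, Lemma \ref{lem:sphere} applies.

(2) One implication is (P5). For the other, let $u_j$ be continuous weakly $q$-psh functions decreasing to $u$ near $y$. Lemma \ref{lem:sphere} holds for each $u_j$ on all small balls centered at $y$, and its inequality passes to the decreasing limit. So $u$ satisfies \eqref{star}.
\end{proof}

\section{Counterexamples on cones}\label{sec:examples}

Let $S\subset\PP^{N-1}$ be a connected projective manifold, embedded by a sufficiently ample line bundle so that its affine cone $X\subset\C^N$ is normal. The cone is smooth outside its vertex $0$. Let $\tau\colon X\setminus\{0\}\to S$ be the projection.

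\subsection{Maps from surfaces}

\begin{lemma}\label{lem:cone}
Let $f\colon Z\to X$ be a holomorphic map from a complex space of pure dimension $2$.
\begin{enumerate}
\item Let $D$ be a nef effective divisor on $S$ meeting every irreducible curve of $S$, and put $F=\tau^{-1}(D)\cup\{0\}$. Then $f^{-1}(F)$ has no isolated point.
\item If $Z$ is smooth and $S$ contains no rational curve, then $f^{-1}(0)$ has no isolated point.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside the vertex, $F$ is locally defined by one equation. In both cases, an isolated point $z$ would therefore satisfy $f(z)=0$. After normalizing and shrinking $Z$, we may assume that $z$ is the whole preimage in question and that $Z\setminus\{z\}$ is smooth.

Choose a resolution $\sigma\colon\widetilde Z\to Z$, biholomorphic outside $z$, on which the components of $f\circ\sigma$ generate an invertible ideal $\CO(-C)$. The divisor $C$ is effective, with support $\sigma^{-1}(z)=\bigcup C_i$. The map $\tau\circ f\circ\sigma$ extends to a holomorphic map $\gamma\colon\widetilde Z\to S$, and $\gamma^*\CO(1)=\CO(-C)$. The matrix $(C_i\cdot C_j)$ is negative definite \cite{Gra62}. Hence $C^2<0$, so $\gamma^*\CO(1)$ has positive degree on some $C_i$. Thus $\gamma(C_i)$ is a curve.

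In case (2), we can take $\sigma$ to be a composition of point blowups. Then $C_i$ is rational, a contradiction.

In case (1), the curve $\gamma(C_i)$ meets $D$. So $\gamma^*D$ is a nonzero effective divisor, and it is supported on $\bigcup C_j$. Since $D$ is nef, $\gamma^*D\cdot C_j\ge0$ for all $j$. It follows that $(\gamma^*D)^2\ge0$, contrary to negative definiteness.
\end{proof}

We will combine this with a simple observation. If $v$ is constant on an analytic germ of positive dimension through $z$, then no function $v+\Re h$ has a strict local maximum at $z$, by the maximum principle on that germ.

\begin{prop}\label{prop:vertex}
Let $n\ge2$, and let $S$ be an abelian variety of dimension $n-1$. The characteristic function $\chi$ of the vertex of $X$ is weakly $1$-psh but not $(n-1)$-psh.
\end{prop}

\begin{proof}
Let $f\colon Z\to X$ be a holomorphic map from a smooth surface. By Lemma \ref{lem:cone}(2), each point of $Z$ lies on a germ of positive dimension on which $\chi\circ f$ is constant. So $\chi\in\WPSH_1(X)$. On the other hand, $\chi$ has a strict local maximum on the $n$-dimensional space $X$, so $\chi\notin\IPSH_{n-1}(X)$.
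\end{proof}

\subsection{Cones over flat bundles}

\begin{thm}\label{thm:example}
For every $n\ge3$, there are a normal affine cone $X$ of dimension $n$, smooth outside $0$, and a usc function $u\colon X\to[0,1]$ such that
\begin{enumerate}
\item $u$ is real analytic and $1$-psh on $X\setminus\{0\}$, and $u(0)=\limsup_{x\to0,\,x\ne0}u(x)$;
\item $u\in\IPSH_1(X)$;
\item $u$ is not $(n-2)$-psh on any neighborhood of $0$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1.} We construct $S$ and $D$. Let $A$ be an abelian variety of dimension $n-2$. The abelian variety $\Pic^0(A)$ has only countably many proper algebraic subgroups. Choose a line bundle $P\in\Pic^0(A)$ lying in none of them. If $j\colon\Gamma\to A$ is a nonconstant map from a smooth projective curve, then $j^*\colon\Pic^0(A)\to\Pic^0(\Gamma)$ is dual to the nonzero homomorphism $\operatorname{Jac}(\Gamma)\to A$. Its kernel is a proper algebraic subgroup, so $j^*P$ is nontrivial.

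Let $S\to A$ be the $\PP^1$-bundle compactifying $P$. Let $D=D_0+D_\infty$ be the sum of the zero section and the section at infinity. These sections are disjoint and have normal bundles $P$ and $P^{-1}$. Hence $D$ has degree zero on every curve contained in it, and so $D$ is nef.

An irreducible curve disjoint from $D$ cannot lie in a fiber. Its normalization would then have a nonconstant map $j$ to $A$, together with a nowhere vanishing section of $j^*P$. This is impossible. So $D$ meets every curve, and Lemma \ref{lem:cone}(1) applies to the cone $X$ over $S$, which has dimension $n$.

\smallskip
\textbf{Step 2.} We construct $u$. The bundle $P$ carries a flat Hermitian metric. Let $t\colon S\to[0,\infty]$ be the squared norm. In a local flat unitary frame, $t=|\zeta|^2$, where $\zeta$ is the holomorphic fiber coordinate. The function
\[
\theta=\Big(\frac{1-t}{1+t}\Big)^2
\]
is real analytic on $S$ and takes values in $[0,1]$. It equals $1$ on $D$ and $0$ on $\{t=1\}$. Set
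\[
u=\theta\circ\tau\ \text{ on }X\setminus\{0\},\qquad u(0)=1 .
\]
Locally on $X\setminus F$, the function $u$ depends only on the holomorphic function $\zeta\circ\tau$. Its Levi form therefore has rank at most one there, and on all of $X\setminus\{0\}$ by continuity. Thus both $u$ and $1-u$ are $1$-psh on $X\setminus\{0\}$. Since $u=1$ on $F$, assertion (1) follows.

\smallskip
\textbf{Step 3.} We prove (2). Let $f\colon Z\to X$ be a holomorphic map from a space of pure dimension $2$, and let $z\in Z$. If $f(z)\in F$, then $u\circ f=1$ on $f^{-1}(F)$, which has positive dimension at $z$ by Lemma \ref{lem:cone}(1). If $f(z)\notin F$, then $u\circ f$ is constant on the level set of $\zeta\circ\tau\circ f$ through $z$, which also has positive dimension. Hence $u\circ f$ is subpluriharmonic.

\smallskip
\textbf{Step 4.} We prove (3). Stratify $X$ by $S_n=X\setminus\{0\}$ and $S_0=\{0\}$. For $q=n-2$ we have $n-q-1=1$, so $w=1-u$ is a $q$-test function on $S_n$. It equals $1$ on the cone over $\{t=1\}$, so $w^\star(0)=1$. Therefore
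\[
u+w^\star=1\ \text{ on }X\setminus\{0\},\qquad (u+w^\star)(0)=2 .
\]
By Proposition \ref{prop:necessary}, $u$ is not $(n-2)$-psh near $0$.
\end{proof}

\section{Proofs of the main results}\label{sec:final}

\begin{thm}\label{thm:main}
Let $n\ge1$ and $q\ge0$. The equality $\IPSH_q(X)=\PSH_q(X)$ holds for all complex spaces $X$ of dimension $n$ if and only if $q=0$ or $q\ge n-1$. The equality $\WPSH_q(X)=\PSH_q(X)$ holds for all such $X$ if and only if $q=0$ or $q\ge n$. In the remaining cases, the equalities fail on normal spaces with one singular point.
\end{thm}

\begin{proof}
The case $q=0$ is Theorem \ref{thm:classical}. The other positive cases follow from Theorem \ref{thm:top}. For $1\le q\le n-2$, the function of Theorem \ref{thm:example} lies in $\IPSH_1\subset\IPSH_q$ but not in $\PSH_{n-2}\supset\PSH_q$. For $1\le q\le n-1$, the function of Proposition \ref{prop:vertex} lies in $\WPSH_1\subset\WPSH_q$ but not in $\PSH_{n-1}\supset\PSH_q$.
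\end{proof}

\begin{thm}\label{thm:envelope}
The class $\PSH_q(X)$ has the envelope property for all normal spaces $X$ of dimension $n$ if and only if $q=0$ or $q\ge n-1$.
\end{thm}

\begin{proof}
Suppose first that $1\le q\le n-2$, and take $X$ and $u$ from Theorem \ref{thm:example}. On $X\cap B_1$, consider
\[
u_\epsilon=\max\{u+\epsilon\log|x|,\,-1\},\qquad\epsilon>0 .
\]
Each $u_\epsilon$ is $1$-psh outside $0$ and constant near $0$, hence $q$-psh. The supremum of this bounded family equals $u$ outside $0$ and $-1$ at $0$. Its usc regularization is $u$, which is not $q$-psh.

Now let $X$ be normal of dimension $n$. Let $u$ be the usc regularization of the supremum of a locally uniformly bounded above family $\{u_i\}\subset\PSH_q(X)$. For $q\ge n$, the function $u$ is $q$-psh by Theorem \ref{thm:top}. For $q=0$ the result is classical. Indeed, $u$ is psh on the regular locus, and by Theorem \ref{thm:classical} its psh extension from there dominates each $u_i$, so it equals $u$.

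It remains to treat $q=n-1$. We may assume that $X$ is connected, so that $\ol{S_n}=X$. Suppose that $u+w^\star$ has a strict local maximum at $y$ for some $(n-1)$-test function $w$. By Theorem \ref{thm:classical}, $w^\star$ is the restriction of an ambient psh function near $y$. Regularizing this function, we find a small ball $B$ centered at $y$ and a smooth psh function $\psi$ near $\ol B$, with $\psi\ge w^\star$ on $X$, such that
\[
M:=\max_{X\cap\partial B}(u+\psi)<u(y)+w^\star(y).
\]
Each $u_i$ is subpluriharmonic on $X$, so Lemma \ref{lem:max} gives $u_i+\psi\le M$ on $X\cap B$. As $\psi$ is continuous, $u+\psi\le M$ on $X\cap B$, which is false at $y$. Hence $u$ satisfies \eqref{star}, and Theorem \ref{thm:criterion} shows that it is $(n-1)$-psh.
\end{proof}

\begin{thebibliography}{CGZ13}

\bibitem[Bre02]{Bre02} H. Brenner, \emph{On superheight conditions for the affineness of open subsets}, J. Algebra \textbf{247} (2002), 37--56.

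\bibitem[CD97]{CD97} M. Col\c toiu and K. Diederich, \emph{Open sets with Stein hypersurface sections in Stein spaces}, Ann. of Math. (2) \textbf{145} (1997), 175--182.

\bibitem[CGZ13]{CGZ13} D. Coman, V. Guedj and A. Zeriahi, \emph{Extension of plurisubharmonic functions with growth control}, J. Reine Angew. Math. \textbf{676} (2013), 33--49.

\bibitem[Dem85]{Dem85} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines}, M\'em. Soc. Math. France (N.S.) \textbf{19} (1985).

\bibitem[Dem90]{Dem90} J.-P. Demailly, \emph{Cohomology of $q$-convex spaces in top degrees}, Math. Z. \textbf{204} (1990), 283--295.

\bibitem[FN80]{FN80} J. E. Forn\ae ss and R. Narasimhan, \emph{The Levi problem on complex spaces with singularities}, Math. Ann. \textbf{248} (1980), 47--72.

\bibitem[Fuj92]{Fuj92} O. Fujita, \emph{On the equivalence of the $q$-plurisubharmonic functions and the pseudoconvex functions of general order}, Ann. Reports Graduate School of Human Culture, Nara Women's Univ. \textbf{7} (1992), 77--81.

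\bibitem[Gra62]{Gra62} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[Gra63]{Gra63} H. Grauert, \emph{Bemerkenswerte pseudokonvexe Mannigfaltigkeiten}, Math. Z. \textbf{81} (1963), 377--391.

\bibitem[HL09]{HL09} F. R. Harvey and H. B. Lawson, \emph{Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. \textbf{62} (2009), 396--443.

\bibitem[HM78]{HM78} L. R. Hunt and J. J. Murray, \emph{$q$-plurisubharmonic functions and a generalized Dirichlet problem}, Michigan Math. J. \textbf{25} (1978), 299--316.

\bibitem[Ish87]{Ish87} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. \textbf{55} (1987), 369--384.

\bibitem[Pop02]{Pop02} A. Popa-Fischer, \emph{A generalization to the $q$-convex case of a theorem of Forn\ae ss and Narasimhan}, Michigan Math. J. \textbf{50} (2002), 483--492.

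\bibitem[PS22]{PS22} T. Pawlaschyk and N. Shcherbina, \emph{Foliations of continuous $q$-pseudoconcave graphs}, Indiana Univ. Math. J. \textbf{71} (2022); arXiv:2004.01797.

\bibitem[PZ18]{PZ18} T. Pawlaschyk and E. S. Zeron, \emph{On convex hulls and pseudoconvex domains generated by $q$-plurisubharmonic functions, part III}, arXiv:1810.10512.

\bibitem[S\l o84]{Slo84} Z. S\l odkowski, \emph{The Bremermann--Dirichlet problem for $q$-plurisubharmonic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{11} (1984), 303--326.

\bibitem[S\l o86]{Slo86} Z. S\l odkowski, \emph{Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. \textbf{115} (1986), 105--130.

\end{thebibliography}
\end{document}
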